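\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\title{A fourth-root improvement of Haemers' toughness bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with toughness $t(G)$, minimum degree $\delta$ and Laplacian eigenvalues
$0=\mu_1<\mu_2\le\dots\le\mu_n$. Haemers conjectured that $t(G)\ge\mu_2/(\mu_n-\delta)$, and Greaves and Zhu recently proved this.
We show that the numerator $\mu_2$ can be replaced by $\min\{\delta/2,\ \delta^{1/4}\mu_2/C\}$, where $C$ is an absolute constant,
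and that the exponent $1/4$ is best possible. The main step is the bound $t(G)\ge\delta\mu_2/((b+1)\mu_2+Cb^4)$, where $b=\mu_n-\delta$,
in which the exponent $4$ is best possible. We also strengthen Fiedler's bound for the vertex connectivity
and give applications to factors and walks.
\end{abstract}

\section{Introduction}
In this paper $G=(V,E)$ is a simple, connected, noncomplete graph with $n$ vertices, minimum degree $\delta$ and vertex connectivity $\kappa$.
A {\bf vertex cut} is a set $S\subset V$ for which the number $c(G-S)$ of components of $G-S$ is at least two.
The {\bf toughness} $t(G)$ is the least value of $|S|/c(G-S)$ over all vertex cuts, so $t(G)\le\kappa/2$.
We call $G$ {\bf $r$-tough} when $t(G)\ge r$. This notion is due to Chv\'atal~\cite{Chva73}, and
its connections with cycles and factors are surveyed in~\cite{BaBS06}.

Let $A$ be the adjacency matrix of $G$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$.
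The first eigenvalue bounds for toughness were found by Alon~\cite{Alon95} and Brouwer~\cite{Brou95}, for $d$-regular graphs.
Brouwer conjectured that such graphs satisfy $t(G)\ge d/\lambda-1$, where $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$, and Gu~\cite{Gu21} proved it.

For general graphs one uses the {\bf Laplacian matrix} $L=D-A$, where $D$ is the diagonal matrix of degrees.
We write $0=\mu_1<\mu_2\le\dots\le\mu_n$ for its eigenvalues. Gu and Haemers~\cite{GuHa22} proved that
\[
t(G)\ge\frac{\mu_n\mu_2}{n(\mu_n-\delta)}\qquad\text{and}\qquad t(G)\ge\frac{\mu_2}{\mu_n-\mu_2}.
\]
Both bounds are implied by Haemers' conjecture
\begin{equation}\label{haem}
t(G)\ge\frac{\mu_2}{\mu_n-\delta},
\end{equation}
which is now a theorem of Greaves and Zhu~\cite{GrZh26}. Li and Ku~\cite{LiKu26} determined the graphs attaining (\ref{haem}),
and all of them have $\mu_2=\delta$. Zhang~\cite{Zhan26} improved (\ref{haem}) for regular graphs of toughness less than one.
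Here we ask by how large a power of $\delta$ the bound can be improved when $\mu_2$ is much smaller than $\delta$.

\medskip
Throughout we put
\[
b=\mu_n-\delta .
\]
For a $d$-regular graph, $b=-\lambda_n$ and $\mu_2=d-\lambda_2$. In general $A+bI\succeq\mu_nI-L\succeq0$, where $\succeq$ is the positive semidefinite order.
Hence an induced star has at most $b^2$ leaves, and in particular $b\ge\sqrt2$.
All degrees are less than $\mu_n=\delta+b$, and Fiedler~\cite{Fied73} showed that
\begin{equation}\label{fied}
\mu_2\le\kappa\le\delta .
\end{equation}
For $X\subset V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $\partial X$ be the number of edges leaving $X$. Then
\begin{equation}\label{cut}
\partial X\ge\mu_2\frac{|X|(n-|X|)}{n}\ge\frac{\mu_2}{2}\min\{|X|,\,n-|X|\}.
\end{equation}
These facts can be found in~\cite{BrHa12}. We identify a component with its vertex set, and the average degree of a vertex set
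is that of the subgraph it induces. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

\medskip
Section~\ref{results} states the new bounds. Section~\ref{tools} develops the tools, Section~\ref{proofs} contains the proofs
and the extremal examples, and Section~\ref{appls} gives applications and open questions.

\section{Results}\label{results}
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every connected noncomplete graph $G$ satisfies
\begin{equation}\label{bd1}
t(G)\ge\frac{\delta\mu_2}{(b+1)\mu_2+Cb^4}
\end{equation}
and
\begin{equation}\label{bd2}
t(G)\ge\frac{\min\{\delta/2,\ \delta^{1/4}\mu_2/C\}}{\mu_n-\delta}.
\end{equation}
\end{theorem}

On the way we obtain a similar improvement of (\ref{fied}).

\begin{theorem}\label{conn}
There is an absolute constant $C$ such that $\displaystyle\kappa\ge\frac{\delta\mu_2}{\mu_2+Cb^4}$.
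\end{theorem}

Two families of graphs show that these bounds have the right order.

\begin{proposition}\label{tight}
\leavevmode
\begin{itemize}
\item[\normalfont(i)] For all integers $k\ge2$ and $1\le j\le2k$ there is a graph with
$\delta=\Theta(4^{4k})$, $b=O(\delta^{1/4})$, $\mu_2=\Theta(4^j)$ and $2t(G)\le\kappa=O(\mu_2)$.
\item[\normalfont(ii)] For all integers $q\ge2$ and $1\le s\le q$ there is a graph with
$\delta=\Theta(q)$, $b\le4$, $\mu_2=\Theta(s/q)$ and $2t(G)\le\kappa=O(\delta\mu_2)$.
\end{itemize}
\end{proposition}

The graphs in (i) attain (\ref{bd1}), (\ref{bd2}) and Theorem~\ref{conn} up to a constant factor,
with $\mu_2$ of any order between $1$ and $\sqrt\delta$. So $\delta^{1/4}$ cannot be replaced by a function of larger order,
and $b^4$ cannot be replaced by a smaller power of $b$. The graphs in (ii) attain (\ref{bd1}) up to a constant factor with $b$ bounded.
Complete multipartite graphs have $t(G)=\delta/b$, so the term $\delta/2$ in (\ref{bd2}) cannot be raised above $\delta$.

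The bound (\ref{bd2}) exceeds (\ref{haem}) by a factor of order $\delta^{1/4}$ whenever $\mu_2\le\delta^{3/4}$,
and by an unbounded factor whenever $\delta\to\infty$ and $\mu_2=o(\delta)$. For small $b$ the gain in (\ref{bd1}) is larger still.
For instance, the line graph of $K_k\,\square\,K_2$ ($k\ge3$) has $\delta=2k-2$ and $b=\mu_2=2$.
Here (\ref{haem}) gives $t(G)\ge1$, while (\ref{bd1}) gives the correct order $t(G)=\Omega(k)$.

Note also that the bound (\ref{haem}) is always less than $\mu_2$. By (\ref{bd1}), the ratio $t(G)/\mu_2$ tends to infinity
when $b=o(\delta^{1/4})$ and $\mu_2=o(\delta/b)$, and by (i) this fails for $b=O(\delta^{1/4})$.
Thus $b=\delta^{1/4}$ is the threshold below which the toughness is forced to have larger order than $\mu_2$.
Theorem~\ref{conn} gives the same threshold for $\kappa$. Improvements of (\ref{fied}) for regular graphs that use $\mu_2$ and the degree alone
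were obtained in~\cite{OSui26,WaZh26}.

\section{Tools}\label{tools}
For a component $X$ of $G-S$ we define the weight
\[
w(X)=\frac{\partial X}{\mu_n-\partial X/|X|}.
\]
The next inequality comes from the proof of \cite[Lemma 2.3]{GrZh26}.

\begin{lemma}[Greaves and Zhu \cite{GrZh26}]\label{weights}
If $S$ is a vertex cut, then the weights of the components of $G-S$ sum to at most $|S|$.
\end{lemma}
\begin{proof}
Let $z=\one-\sum_X\frac{\mu_n}{\mu_n-\partial X/|X|}\one_X$, where $\one_X$ is the characteristic vector of $X$.
Then $0\le z^\top(\mu_nI-L)z=\mu_n\bigl(|S|-\sum_Xw(X)\bigr)$.
\end{proof}

If $X$ has average degree $d$, then $\partial X/|X|\ge\delta-d$, so
\begin{equation}\label{wd}
w(X)\ge\frac{|X|(\delta-d)}{b+d}.
\end{equation}
With $x=|X|$ we have $d\le x-1$ and $bx(\delta+1-x)-\delta(b+x-1)=(x-1)(b(\delta-x)-\delta)$. As $b\ge\sqrt2$, this gives
\begin{equation}\label{wsmall}
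w(X)\ge\delta/b\qquad\text{if }|X|\le\delta/4.
\end{equation}
The set $V\setminus X$ contains all neighbors of a vertex in another component, so $n-|X|\ge\delta$.
If $|X|>\delta/4$, then (\ref{cut}) therefore gives $w(X)\ge\delta\mu_2/(8\mu_n)$. Hence
\begin{equation}\label{basic}
t(G)\ge\min\Bigl\{\frac\delta b,\ \frac{\delta\mu_2}{8\mu_n}\Bigr\}.
\end{equation}

This simple estimate will suffice when $b=\Omega(\delta^{1/4})$. For smaller $b$ we have to look inside the components,
and we do so by counting induced paths.

\begin{theorem}\label{paths}
Let $b\ge1$, and let $H$ be any graph on $m$ vertices whose least adjacency eigenvalue is at least $-b$.
Then $H$ has $O(b^4m^2)$ induced paths on three vertices.
\end{theorem}

For primitive strongly regular graphs this follows from Neumaier's $\mu$-bound~\cite{Neum79}.
Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ25} used entrywise matrix products to show that $H$ differs in $o(m^2)$ edges
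from a disjoint union of cliques if $b\le m^{1/4-\varepsilon}$; see Yip~\cite{Yip26} for further results of this kind.
We need the form above because our components may be sparse. Tensor squares of Gram vectors are used in related ways in~\cite{Ball21,MaxCut}.
The device of averaging over imaginary powers of a matrix is borrowed from quantum information theory~\cite{JRSWW18}.

\begin{proof}
In this proof $A$ is the adjacency matrix of $H$, the entrywise product is $\circ$, and inner products are conjugate-linear in the first argument.
After doubling $b$ we may assume that $M=A+bI$ is positive definite. We may also assume $m\ge b^4$, since there are at most $m^3$ paths. Put
\[
K=M\circ M=A+b^2I,\qquad \Lambda=(MK)^{1/2},\qquad F=(MK^{-1})^{1/4}.
\]
These matrices commute, $0\preceq F\preceq I$, and $I-F\preceq I-F^4\preceq b^2K^{-1}$.
Let $f_u=Me_u$ and $g_u=M^{1/2}e_u$, where $e_u$ is a standard basis vector. The vectors $g_u\otimes g_u$ have Gram matrix $K$, so
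\[
\Delta x=\sum_u(K^{-1/2}x)_u\;g_u\otimes g_u
\]
defines an isometry from $\CC^m$ into the symmetric tensors of $\CC^m\otimes\CC^m$.
Since $\Delta^*(g_u\otimes g_v)=K^{-1/2}(f_u\circ f_v)$ and $K\succeq M$, we have
\begin{equation}\label{Kinv}
(f_u\circ f_v)^\top K^{-1}(f_u\circ f_v)\le b^2,\qquad f_u^\top K^{-1}f_u\le b .
\end{equation}
Let $D_j$ be the diagonal matrix with diagonal $g_j$, and for real $\tau$ put
\[
P_j(\tau)=\Lambda^{i\tau}M^{1/2}D_jK^{-1/2}\Lambda^{-i\tau}=F\Lambda^{1/2+i\tau}D_j\Lambda^{-1/2-i\tau}F .
\]
Then $\Delta x=\sum_jP_j(0)x\otimes e_j$, and hence $\sum_jP_j(\tau)^*P_j(\tau)=I$ for all $\tau$. For $Z\in\RR^m\otimes\RR^m$ define
\[
Z'=(F\otimes F)Z,\qquad \cB(Z)=\sum_{u,v}M_{uv}(Z'_{uv})^2=\sum_j\langle Z,(FD_jF\otimes FD_jF)Z\rangle .
\]
Let $\omega$ be the probability measure $d\tau/\cosh(\pi\tau)$ on $\RR$. We claim that
\begin{equation}\label{ident}
\cB(Z)=\int\sum_j\bigl\langle(P_j(-\tau)\otimes I)Z,\ (I\otimes P_j(\tau))Z\bigr\rangle\,d\omega .
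\end{equation}
Indeed, work in a real orthonormal eigenbasis of $A$. Each entry of $P_j(-\tau)^*\otimes P_j(\tau)$ is the corresponding entry of the real symmetric matrix
$FD_jF\otimes FD_jF$ multiplied by $\rho^{1/2+i\tau}$, for some $\rho>0$, and the transposed entry has $1/\rho$ in place of $\rho$.
From $\int e^{i\theta\tau}d\omega=1/\cosh(\theta/2)$ we get $\int\rho^{1/2+i\tau}d\omega=2\rho/(1+\rho)$,
and the values of this function at $\rho$ and $1/\rho$ have mean $1$. This proves (\ref{ident}).

For a real unit vector $\phi$ define $\xi_\tau\in\CC^m$ and $\varepsilon(\phi)$ by
\[
(\xi_\tau)_j=\langle\phi,P_j(\tau)\phi\rangle,\qquad \varepsilon(\phi)=\int(1-\|\xi_\tau\|^2)\,d\omega .
\]
Note that $\|\xi_\tau\|\le1$. For a vertex $a$ write $\varepsilon_a=\varepsilon(f_a/\|f_a\|)$.

\medskip\noindent
{\it Step 1: $\sum_a\|f_a\|^4\varepsilon_a\le24b^4m^2$.}
Let $\Psi=\sum_ae_a\otimes f_a\otimes f_a=\sum_vZ_v\otimes e_v$, where $(Z_v)_{au}=M_{au}M_{av}$.
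On the support of $Z_v$ we have $M_{au}\ge1$, so $\cB(Z_v)\ge2\langle Z_v,Z_v'\rangle-\|Z_v\|^2$.
Moreover $I-F\otimes F\preceq b^2(K^{-1}\otimes I+I\otimes K^{-1})$. Using (\ref{Kinv}) and $\|f_a\|^2\le2m$, we find
\begin{align*}
\|\Psi\|^2-\sum_v\cB(Z_v)&\le2b^2\Bigl(\sum_{u,v}(f_u\circ f_v)^\top K^{-1}(f_u\circ f_v)+\sum_a\|f_a\|^2f_a^\top K^{-1}f_a\Bigr)\\
&\le6b^4m^2 .
\end{align*}
For $k=1,2,3$, let $\Psi_k(\tau)$ be the direct sum over $j$ of the tensors obtained by applying $P_j(\tau)$ to the $k$th factor of $\Psi$.
It has norm $\|\Psi\|$, so (\ref{ident}) gives $\int\|\Psi_1(-\tau)-\Psi_2(\tau)\|^2d\omega\le12b^4m^2$.
By symmetry the same holds with $\Psi_3$ in place of $\Psi_2$. The triangle inequality now yields
\[
2\sum_a\|f_a\|^4\varepsilon_a=\int\|\Psi_2(\tau)-\Psi_3(\tau)\|^2\,d\omega\le48b^4m^2 .
\]

\medskip\noindent
{\it Step 2: $1-\cB(\phi\otimes\phi)=O(\varepsilon(\phi))$ for every real unit vector $\phi$.}
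Put $\varepsilon=\varepsilon(\phi)$. By (\ref{ident}),
\begin{equation}\label{defect}
1-\cB(\phi\otimes\phi)=1-\int\langle\xi_{-\tau},\xi_\tau\rangle\,d\omega=\varepsilon+\frac12\int\|\xi_\tau-\xi_{-\tau}\|^2\,d\omega .
\end{equation}
Let $\psi_\tau=\Lambda^{-i\tau}\phi$ and $\eta_\tau=(1-\|\xi_\tau\|^2)^{1/2}$. The definition of $\xi_\tau$ says that
\[
\Delta\psi_\tau=\psi_\tau\otimes\xi_\tau+r_\tau,\qquad r_\tau\perp\psi_\tau\otimes\CC^m,\qquad\|r_\tau\|=\eta_\tau .
\]
Since $\Delta\psi_\tau$ is symmetric, $\|\psi_\tau\otimes\xi_\tau-\xi_\tau\otimes\psi_\tau\|\le2\eta_\tau$, that is,
$|\langle\psi_\tau,\xi_\tau\rangle|^2\ge1-3\eta_\tau^2$. So $\xi_\tau$ is within distance $3\eta_\tau$ of a unit multiple of $\psi_\tau$.

Take two reals $\tau,\tau'$, and write $\gamma=|\langle\psi_{\tau'},\psi_\tau\rangle|$, $\eta=\eta_\tau+\eta_{\tau'}$ and $x=\|\xi_\tau-\xi_{\tau'}\|$.
The distance $\sigma=(1-\gamma^2)^{1/2}$ from $\psi_\tau$ to the line $\CC\psi_{\tau'}$ is a function $\sigma(\tau-\tau')$ of the difference only.
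This function is continuous, even and zero at $0$. It is subadditive, because $\sqrt2\,\sigma$ is the Frobenius distance
between the projections onto the two lines. The previous paragraph gives $\sigma\le x+3\eta$.
Expanding $\langle\psi_{\tau'},\psi_\tau\rangle=\langle\Delta\psi_{\tau'},\Delta\psi_\tau\rangle$ gives
\[
\gamma x^2\le2\gamma\,|1-\langle\xi_{\tau'},\xi_\tau\rangle|\le2\sigma\eta+2\eta_\tau\eta_{\tau'}\le2\sigma\eta+\eta^2 .
\]
If $\gamma\ge1/2$, then $x^2\le4x\eta+14\eta^2$. Therefore
\begin{equation}\label{dich}
\sigma^2\le3/4\quad\Longrightarrow\quad x\le7\eta\ \text{ and }\ \sigma\le10\eta .
\end{equation}
For $|y|\le1$ we have $\int_0^1(\eta_\tau+\eta_{\tau+y})^2d\tau\le4\cosh(2\pi)\,\varepsilon$.
By (\ref{dich}), either $\sigma(y)^2>3/4$ or $\sigma(y)=O(\sqrt\varepsilon)$.
If $\varepsilon$ is below a suitable absolute constant, continuity excludes the first alternative on all of $[-1,1]$.
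Otherwise the second alternative holds trivially. By subadditivity, $\sigma(y)=O((1+|y|)\sqrt\varepsilon)$ for all real $y$.
Finally, (\ref{dich}) and $x\le2$ show that
\[
\|\xi_\tau-\xi_{-\tau}\|\le7(\eta_\tau+\eta_{-\tau})+3\sigma(2\tau).
\]
As $\omega$ has a finite second moment, the right side of (\ref{defect}) is $O(\varepsilon)$.

\medskip\noindent
{\it Step 3.}
Fix a vertex $a$, and let $Z=f_a\otimes f_a$ and $z=Ff_a$. Write $\sum'$ for a sum over the ordered pairs of distinct nonadjacent vertices.
Then $p_a=\sum'Z_{uv}^2$ is twice the number of induced paths with middle vertex $a$. We have
\[
\|Z\|^2-\cB(Z)=\bigl(\|Z\|^2-\|Z'\|^2\bigr)+{\sum}'(Z'_{uv})^2-(b-1)\sum_uz_u^4 ,
\]
and $\|Z-Z'\|^2\le\|Z\|^2-\|Z'\|^2$ because $0\preceq F\otimes F\preceq I$. Hence
\[
p_a\le2\bigl(\|Z\|^2-\cB(Z)\bigr)+2b\sum_uz_u^4 .
\]
By Step 2 the first term is $O(\|f_a\|^4\varepsilon_a)$. By (\ref{Kinv}) we have $\|f_a-z\|^2\le f_a^\top(I-F)f_a\le b^3$, so
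$\sum_uz_u^4\le8(m+b^4+b^6)\le24b^2m$. Summing over $a$ and using Step 1 completes the proof.
\end{proof}

We return to $G$, and put $M=A+bI$ and $h=4b^2$. A vertex does not count as its own non-neighbor.
We call $Q\subseteq V$ a {\bf quasi-clique} if every vertex in $Q$ has at most $h$ non-neighbors in $Q$
and every vertex outside $Q$ has at most $h$ neighbors in $Q$.
Such sets, and the idea of the next lemma, go back to Hoffman~\cite{Hoff73} and Kim, Koolen and Yang~\cite{KiKY16}.

\begin{lemma}\label{split}
Let $W$ be a set of neighbors and $W'$ a set of non-neighbors of a vertex $v$.
If at most $|W||W'|/(4b)$ pairs in $W\times W'$ are nonadjacent, then $\min\{|W|,|W'|\}\le h$.
\end{lemma}
\begin{proof}
Assume that both sets are nonempty, and let $x=\one_W/|W|-\one_{W'}/|W'|$. The Cauchy--Schwarz inequality for $M$ gives
\[
1=(e_v^\top Mx)^2\le b\,x^\top Mx\le\frac{b^2}{|W|}+\frac{b^2}{|W'|}+\frac12 .\qedhere
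\]
\end{proof}

\begin{proposition}\label{quasi}
There is an absolute constant $C_1\ge10^5$ with the following property. If a nonempty set $U\subseteq V$ has average degree $d$ and $d^2\ge C_1b^4|U|$,
then $G$ has a quasi-clique $Q$ with $|Q\cap U|\ge0.9d$.
\end{proposition}
\begin{proof}
Note that $d\ge C_1b^4$. In $G[U]$, let $d_a$ be the degree of $a$ and $p_a$ the number of ordered pairs of distinct nonadjacent neighbors of $a$.
Theorem~\ref{paths} gives $\sum_ap_a=O(d^2|U|/C_1)$. The degrees $d_a\ge0.99d$ sum to at least $0.01d|U|$, so their squares sum to at least $0.0099d^2|U|$.
If $C_1$ is large enough, some $a$ therefore has $d_a\ge0.99d$ and $p_a\le10^{-4}d_a^2$.
From the neighborhood of $a$ in $U$, delete the vertices with more than $d_a/100$ non-neighbors there.
This leaves a set $R$ of size $r\ge0.99d_a\ge0.98d$ in which each vertex $u$ has $k_u\le r/99$ non-neighbors.

We bound the mean $k$ of the $k_u$ by taking an entrywise cube, as in~\cite{JMTZ25}.
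Let $\overline A$ be the adjacency matrix of the complement of $G[R]$, and let $P=I-J/r$, where $J$ is the all-ones matrix.
Since $P(J+(b-1)I-\overline A)P\succeq0$, the matrix $Y=bI-P\overline AP$ is positive semidefinite. Its entries are
\[
Y_{uv}=(bI-\overline A)_{uv}+y_{uv},\qquad y_{uv}=(k_u+k_v-k)/r ,
\]
where $|y_{uv}|\le0.1$ and $\sum|y_{uv}|\le3kr$. By the Schur product theorem,
\[
0\le\sum_{u,v}Y_{uv}^3\le8b^3r-0.7kr+0.03kr ,
\]
so $k\le12b^3$. Thus $R_0=\{u\in R:k_u\le1200b^3\}$ has at least $0.99r\ge0.97d$ elements.

For any $v\in V$, split $R_0\setminus\{v\}$ into the neighbors and the non-neighbors of $v$.
The larger part has at least $d/3$ vertices, and $3600b^3/d\le1/(4b)$. So by Lemma~\ref{split} the smaller part has at most $h$ vertices.
Let $Q$ be the set of all vertices with at most $h$ non-neighbors in $R_0$. Then $R_0\subseteq Q$.
For $v\in Q$, apply Lemma~\ref{split} to the neighbors of $v$ in $R_0$ and its non-neighbors in $Q$.
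For $v\notin Q$, apply it to the neighbors of $v$ in $Q$ and its non-neighbors in $R_0$.
In both cases the subset of $R_0$ has at least $d/2>4bh$ vertices, and each vertex of the other set misses at most $h$ of them.
So the other set has size at most $h$, and $Q$ is a quasi-clique.
\end{proof}

\section{Proofs}\label{proofs}
If $\delta\le C_1b^4$, then $\mu_n=O(b^4)$, so (\ref{bd1}) follows from (\ref{basic}) and Theorem~\ref{conn} follows from (\ref{fied}).
Until these two bounds are proved we therefore assume that $\delta>C_1b^4$. In particular $b+1\le h\le10^{-4}\delta$,
all degrees are below $2\delta$, and every quasi-clique has at most $1.1\delta$ vertices.
Fix a vertex cut $S$ and put $s=|S|$.

\begin{lemma}\label{oneq}
Let $X$ be a component of $G-S$, let $\nu=|N(X)|$, and let $Q$ be a quasi-clique with $q=|Q\cap X|>h$. Then
\[
q(\delta-|Q|)\le h(|X|+\nu)\qquad\text{and}\qquad q\mu_2\le15h(|X|+\nu).
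\]
\end{lemma}
\begin{proof}
Each vertex of $Q\cap X$ has at least $\delta-|Q|$ neighbors outside $Q$. These lie in $X\cup N(X)$ and have at most $h$ neighbors in $Q$ each,
which proves the first inequality. A vertex in another component has no neighbor in $Q\cap X$, so it is not in $Q$.
It then has at least $\delta-h$ neighbors outside $Q$, whence $(n-|Q|)/n\ge1/5$.
By (\ref{cut}), $\mu_2/5\le\partial Q/|Q|\le\delta-|Q|+2h$. Multiply by $q$ and use the first inequality and $q\le|X|$.
\end{proof}

Call a component of $G-S$ {\bf heavy} if its average degree is at least $\delta/5$, and {\bf light} otherwise.
The next proof shows that a heavy component of moderate size is nearly a union of disjoint quasi-cliques.
We gain over (\ref{basic}) by applying (\ref{cut}) to this union instead of the component.

\begin{lemma}\label{heavy}
If $X$ is a heavy component with $|X|\le n/2$, then
\[
\delta\mu_2\le1000h\,|N(X)|+50C_1b^4\,\partial X/\delta .
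\]
\end{lemma}
\begin{proof}
Put $\nu=|N(X)|$. If $|X|>\delta^2/(25C_1b^4)$, the claim follows from (\ref{cut}). If $h\nu>\delta^2/1000$, it follows from $\mu_2\le\delta$.
So assume that neither holds. Then $h|X|\le\delta^2/1000$, and Proposition~\ref{quasi} applies to every subset of $X$ of average degree at least $\delta/5$.

Let $\cQ$ be the family of quasi-cliques $Q$ with $|Q\cap X|\ge\delta/6$. It is nonempty by Proposition~\ref{quasi}.
If $\nu>|X|/2$, then Lemma~\ref{oneq} gives $\delta\mu_2\le270h\nu$. So assume $\nu\le|X|/2$.

By Lemma~\ref{oneq}, each $Q\in\cQ$ has at least $0.98\delta$ vertices. Suppose that $Q,Q'\in\cQ$ share a vertex.
Then $|Q\cup Q'|\le\delta+b+1+2h\le1.1\delta$, so $|Q\cap Q'|\ge0.8\delta$. Every vertex of either set then has more than $h$ neighbors in the other,
which forces $Q=Q'$. Thus the members of $\cQ$ are disjoint. Let $k$ be their number and $T$ their union.
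We have $k\le6|X|/\delta$, so $kh\le0.006\delta$. Also $T\setminus X\subseteq N(X)$.

If $X\setminus T$ is nonempty, its average degree is less than $\delta/5$, since otherwise Proposition~\ref{quasi} would give a member of $\cQ$ meeting it.
Each of its vertices has at most $kh$ neighbors in $T$. So at least $\delta|X\setminus T|/2$ edges join $X\setminus T$ to $N(X)$, and hence $|X\setminus T|\le4\nu$.

We now bound $\partial T$. Let $Q\in\cQ$. An edge from $Q\cap X$ to $V\setminus T$ ends in $(X\setminus T)\cup N(X)$, so there are at most $5h\nu$ such edges.
Each vertex of $Q$ has between $\delta-|Q|+1-(k-1)h$ and $\delta+b-|Q|+1+h$ neighbors outside $T$.
So a vertex of $Q\setminus X$ has at most $2kh$ more such neighbors than the average vertex of $Q\cap X$.
As $|Q|\le7|Q\cap X|$, at most $35h\nu+2kh|Q\setminus X|$ edges join $Q$ to $V\setminus T$. Summing over $\cQ$ gives
\[
\partial T\le37kh\nu .
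\]
On the other hand, $|T|\ge0.98k\delta$ and $n-|T|\ge n-|X|-\nu\ge|X|/2\ge k\delta/12$.
So $\partial T\ge k\delta\mu_2/24$ by (\ref{cut}), and $\delta\mu_2\le888h\nu$.
\end{proof}

We prove the connectivity bound first, since it accounts for the largest component in the toughness bound.

\begin{proof}[Proof of Theorem~\ref{conn}]
We must show that
\begin{equation}\label{conn2}
(\delta-s)\mu_2=O(b^4s),
\end{equation}
and may assume $s<\delta$. Let $X$ be a smallest component of $G-S$ and $d$ its average degree. Then $|X|\le n/2$ and $d\ge\delta-s$.
If $X$ is heavy, use Lemma~\ref{heavy} with $|N(X)|\le s$ and $\partial X\le2\delta s$.
If $d\le2C_1b^4$, use $\mu_2\le s$.

There remains the case $2C_1b^4<d<\delta/5$, in which $s\ge4\delta/5$.
Lemma~\ref{weights} gives $w(X)<\delta$, so $|X|\le\frac54(b+d)\le2d$ by (\ref{wd}).
Hence Proposition~\ref{quasi} provides a quasi-clique $Q$ with $|Q\cap X|\ge0.9d>h$.
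By Lemma~\ref{oneq}, $0.9d\mu_2\le15h(|X|+s)=O(b^2s)$, and (\ref{conn2}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every light component $X$ has $w(X)\ge\delta/b$. For $|X|\le\delta/4$ this is (\ref{wsmall}), and otherwise (\ref{wd}) gives $w(X)\ge0.9\delta$.
By Lemma~\ref{weights} there are at most $bs/\delta$ light components.

Since induced stars have at most $b^2$ leaves, a vertex of $S$ has neighbors in at most $b^2$ components. So $\sum_X|N(X)|\le b^2s$.
Also $\sum_X\partial X\le2\delta s$. Summing Lemma~\ref{heavy}, we see that there are $O(b^4s/(\delta\mu_2))$ heavy components with at most $n/2$ vertices.

At most one component has more than $n/2$ vertices, and (\ref{conn2}) says that $1\le s/\delta+O(b^4s/(\delta\mu_2))$.
Adding the three counts gives
\[
\frac{c(G-S)}{s}\le\frac{b+1}{\delta}+\frac{C_2b^4}{\delta\mu_2}
\]
for an absolute constant $C_2$. Together with the case $\delta\le C_1b^4$, this proves (\ref{bd1}) for all $G$, with $C=C_2$ if $C_2$ is large enough.

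Now we deduce (\ref{bd2}), with no assumption on $\delta$. If $b^4\le\delta$, then (\ref{bd1}) and $b+1\le7b/4$ give
\[
\frac1{t(G)}\le b\Bigl(\frac7{4\delta}+\frac{C_2}{\delta^{1/4}\mu_2}\Bigr)\le b\max\Bigl\{\frac2\delta,\ \frac{8C_2}{\delta^{1/4}\mu_2}\Bigr\}.
\]
If $b^4>\delta$, then $\mu_n=\delta+b\le2b\delta^{3/4}$, and (\ref{bd2}) follows from (\ref{basic}).
\end{proof}

It remains to construct the examples. Their algebraic connectivity is estimated as follows.

\begin{lemma}\label{glue}
Let $V=X\cup S\cup Y$ be a partition with $1\le s=|S|\le|X|$. Suppose that all degrees are $O(\delta)$,
that $\mu_2(G[X])$ and $\mu_2(G[Y])$ are $\Omega(\delta)$, and that every vertex of $S$ has $\Omega(\delta)$ neighbors in each of $X$ and $Y$.
Then $\mu_2=\Omega(s\delta/|X|)$.
\end{lemma}
\begin{proof}
Let $z$ be a unit eigenvector for $\mu_2$, with mean $\alpha$ on $X$ and mean $\beta$ on $Y$.
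Then $\sum_X(z_u-\alpha)^2$ and $\sum_Y(z_u-\beta)^2$ are $O(\mu_2/\delta)$.
Summing $(z_v-\alpha)^2\le2(z_v-z_u)^2+2(z_u-\alpha)^2$ over the edges $vu$ from $S$ to $X$ gives $\sum_S(z_v-\alpha)^2=O(\mu_2/\delta)$.
The same holds for $\beta$, so $s(\alpha-\beta)^2=O(\mu_2/\delta)$. As $z\perp\one$, we get $1\le\|z-\beta\one\|^2=O(|X|\mu_2/(s\delta))$.
\end{proof}

We regard $K_q\,\square\,K_{q'}$ as an array with $q'$ rows of size $q$, in which the rows and the columns are cliques.
It is regular of degree $q+q'-2$ and has $\mu_2=\min\{q,q'\}$. We use two standard facts:
$\mu_n$ is at most the maximum degree minus $\lambda_n$, and an edge-disjoint union of cliques with each vertex in at most two of them has least eigenvalue at least $-2$.

\begin{proof}[Proof of Proposition~\ref{tight}]
(ii): Let $X$ and $Y$ be copies of $K_q\,\square\,K_q$ and $S$ an independent set of size $s$. Join the $i$th vertex of $S$ to the $i$th row of $X$ and of $Y$.
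The degrees lie between $2q-2$ and $2q$, and $\lambda_n\ge-2$, so $b\le4$. Clearly $\kappa\le s$.
Lemma~\ref{glue} and (\ref{cut}) give $\mu_2=\Theta(s/q)$.

\medskip
(i): For $X$ we take a variant of de Caen's construction of equiangular lines~\cite{deCa00}, based on a Kerdock set over $\FF_4$ (see~\cite{Kant82}).
Let $r=4^k$. Let $\mathbb K$ be the field with $4^{2k-1}$ elements and $T:\mathbb K\to\FF_4$ the trace.
The $\FF_4$-space $W=\mathbb K\oplus\FF_4$ has $r^2$ elements, and for $a\in\mathbb K$ it carries the alternating form
\[
B_a\bigl((u,\alpha),(v,\beta)\bigr)=T(a^2uv)+T(au)T(av)+\alpha T(av)+\beta T(au).
\]
For $a\ne a'$ the form $B_a+B_{a'}$ is nondegenerate. Indeed, if $(u,\alpha)$ is in its radical, then $T((a+a')u)=0$ and $(a+a')u=T(au)+\alpha\in\FF_4$.
Since $T$ is the identity on $\FF_4$, this gives $u=0$ and $\alpha=0$. As $B_0=0$, each $B_a$ with $a\ne0$ is nondegenerate too.

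For $a\ne0$ choose a quadratic form $q_a:W\to\FF_2$ whose polar form is the trace of $B_a$ down to $\FF_2$.
Let $X$ consist of the $m=r^2(r^2/4-1)$ vectors $x=(-1)^{q_a+\ell}\in\{\pm1\}^W$, where $a\ne0$ and $\ell:W\to\FF_2$ is $\FF_2$-linear.
A binary quadratic form on $W$ with nondegenerate polar form has character sum $\pm r$.
So vectors with different $a$ have inner product $\pm r$, while those with the same $a$ form an orthogonal basis of $\RR^W$.
Join two distinct vectors of $X$ if their inner product is nonnegative.

Let $\Phi$ be the matrix with rows $x\in X$, and let $J_0$ be the block diagonal matrix with an all-ones block for each $a$.
The adjacency matrix $A_X$ satisfies
\[
2A_X+(r+2)I=J+J_0+\Phi\Phi^\top/r .
\]
Here $\Phi^\top\Phi=mI$, and the column of $\Phi$ indexed by $0$ is $\one$.
So the right side has eigenvalue $m+r^2+m/r$ on $\one$, and its other eigenvalues are at most $r^2+m/r$.
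Hence $X$ is regular of degree $d_0=(m+r^2+m/r-r-2)/2$ and has algebraic connectivity at least $m/2$.

Fix an $\FF_4$-subspace $W_0$ of dimension $j$, and let $S$ be the set of its $s=(4^j-1)/3$ one-dimensional $\FF_4$-subspaces.
Each $B_a$ vanishes on $p\times p$ for $p\in S$, so each $x\in X$ restricts to a character of $p$.
Thus $\frac14\sum_{v\in p}x(v)$ is $0$ or $1$. Join $p$ to $x$ when it is $1$, and make $S$ a clique.
Since $\Phi^\top\one=me_0$, each $p$ has $m/4$ neighbors in $X$. Each $x$ has $\frac14\bigl(s-1+\sum_{v\in W_0}x(v)\bigr)$ neighbors in $S$.
The last sum is the average of $\sum_{v\in W}x(v)(-1)^{\ell(v)}=\pm r$ over the linear functions $\ell$ vanishing on $W_0$.
So the vertices of $X$ have degree $d+O(r)$, where $d=d_0+\lfloor s/4\rfloor$.

Finally, let $Y=K_q\,\square\,K_{q'}$ with $q=d-m/4-s+1$ and $q'=m/4+s+1$, and join the vertices of $S$ to distinct rows of $Y$.
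Both $q$ and $q'$ are $\Theta(m)$. The vertices of $S\cup Y$ have degree $d$ or $d+1$. So all degrees are $d+O(r)$, and $\delta=\Theta(m)=\Theta(r^4)$.

To bound $\lambda_n$, assign to $x=(-1)^{q_a+\ell}\in X$ and to $p\in S$ the vectors
\[
\bigl(1,\ e_a,\ r^{-1/2}x,\ 0\bigr)\qquad\text{and}\qquad\tfrac12\bigl(1,\ 0,\ r^{1/2}\one_{p\setminus\{0\}},\ \sqrt7\bigr)
\]
in $\RR\oplus\RR^{\mathbb K}\oplus\RR^W\oplus\RR$. Distinct vertices of $X\cup S$ get inner product $2$ if they are adjacent and $0$ if not,
and all squared norms are at most $r+2$. So $G[X\cup S]$ has least eigenvalue at least $-(r+2)/2$.
The remaining edges form an edge-disjoint union of cliques with each vertex in at most two.
Hence $\lambda_n\ge-r/2-3$ and $b=O(r)=O(\delta^{1/4})$. Lemma~\ref{glue} gives $\mu_2=\Omega(s)$, and $\mu_2\le\kappa\le s$.
\end{proof}

\section{Applications}\label{appls}
Let $C$ be the constant of Theorem~\ref{main}. The bound (\ref{bd1}) can be read as a sufficient condition.

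\begin{corollary}\label{rtough}
Let $r>0$. If $\delta\ge2r(b+1)$ and $\mu_2\ge2Crb^4/\delta$, then $G$ is $r$-tough.
\end{corollary}

For fixed $r$ and $b$, an algebraic connectivity of order $1/\delta$ is thus enough, whereas (\ref{haem}) requires $\mu_2\ge rb$.
The order $1/\delta$ is needed already for $r=1$, by Proposition~\ref{tight}(ii) with $s=1$.

As in~\cite{GuHa22}, toughness conditions for spanning subgraphs now become eigenvalue conditions.
Enomoto, Jackson, Katerinis and Saito~\cite{EJKS85} proved that a $k$-tough graph with $n\ge k+1$ and $kn$ even has a $k$-factor.
Ellingham and Zha~\cite{ElZh00} proved that a $4$-tough graph has a {\bf $2$-walk}, which is a closed walk visiting each vertex once or twice.

\begin{corollary}
Let $k$ be a positive integer with $\delta\ge2k(b+1)$ and $\mu_2\ge2Ckb^4/\delta$.
If $kn$ is even, then $G$ has a $k$-factor. If $k\ge4$, then $G$ has a $2$-walk.
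\end{corollary}

For $d$-regular graphs, (\ref{haem}) gives toughness of order $d/|\lambda_n|$ only when the gap $d-\lambda_2$ is proportional to $d$.
By (\ref{bd2}), a much smaller gap suffices, whatever the value of $\lambda_n$.

\begin{corollary}
If $G$ is $d$-regular and $d-\lambda_2\ge Cd^{3/4}$, then $t(G)\ge d/(2|\lambda_n|)$.
\end{corollary}

\begin{remark}
The constant $C$ given by our proof is large, and we have not tried to optimize it.
When $\delta$ is small, or $\mu_2$ is close to $\delta$, the bound (\ref{haem}) remains better than Theorem~\ref{main}.
\end{remark}

\begin{remark}
Proposition~\ref{tight} settles the exponents in Theorem~\ref{main}, but not the least possible toughness for every triple $(\delta,\mu_2,\mu_n)$.
We do not know whether (\ref{bd2}) has the right order when $\mu_2=o(1)$ or when $\mu_2$ lies between $\delta^{1/2}$ and $\delta^{3/4}$.
Nor do we know whether $b^4$ can be lowered in (\ref{bd1}) under the extra assumption $b=o(\delta^{1/4})$, or whether $b+1$ can be replaced by $b$.
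\end{remark}

\end{document}
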